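\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\G}{{\cal G}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\Tout}{T_{\rm out}}

\begin{document}
\title{CAUSALITY AND NON-PERTURBATIVE\\ TWO-DIMENSIONAL STRINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard free-fermion definitions of the $c=1$ string are known to give the wrong bulk scattering for large classical pulses. It has remained open whether another definition can do better, and whether the power tails of massless wave packets invalidate the argument. We answer both questions for theories that conserve the diagonal $W_\infty$ charges, without assuming a matrix model. The tails cancel exactly for localized pulses, and no such theory, unitary or not, reproduces the bulk scattering of the bosonic string. For any polynomial bulk charge we then find all unitary causal $S$-matrices. They exist precisely when the polynomial is non-negative, and they are always free-fermionic. In particular, the first leg pole fixes the exact $S$-matrix of the deformed matrix model up to a sign choice, which is absent for type 0A strings.
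\end{abstract}

\section{Two-dimensional strings beyond perturbation theory}

A divergent series does not define a theory, and in two-dimensional string theory one can hope to learn exactly which further principles do. The perturbative $S$-matrix is that of fermions in an inverted oscillator potential, as world-sheet calculations now confirm in detail \cite{checks}. Unitarity does not select a completion, since Moore, Plesser and Ramgoolam \cite{mpr} found infinitely many unitary ones.

Polchinski \cite{pol}, building on work with Natsuume \cite{np}, added two requirements. The unbroken $W_\infty$ symmetries should be exact. Also, bulk scattering, which occurs at weak coupling before a pulse reaches the wall, should be given by perturbation theory however large the pulse is. Treating the Fermi liquid classically, he showed that the models with a modified potential (type I) and the model with two filled seas (type II) fail this test. He left open whether some other definition passes it, perhaps through a nonlinear map between matrix and string states. Yoneya \cite{yoneya} remarked that positivity of energy gives massless wave packets power tails, which would mask the exponentially small bulk signal. He also pointed to the deformed matrix model \cite{jy} as an almost unique change of potential that keeps the charges conserved.

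The deformed and two-sided models were later identified with type 0A and 0B strings \cite{type0}. Their exact amplitudes are known \cite{dkr,dewolfe}, and early-time tails have been computed in the quantum theory \cite{kms}. ZZ instantons have led to a completion of the bosonic theory that is not unitary on closed strings \cite{bry}. In all these constructions the fermions are free from the start. We know of no earlier treatment of Polchinski's requirements for a general $S$-matrix, which is our aim here.

We need only the asymptotic states. At null infinity the tachyon is a chiral boson. The leg factor is a phase, so removing it gives another chiral boson, which we fermionize. This involves no assumption about the dynamics. Let $b(E)$ be the fermion modes, with $E$ measured from the Fermi level, so that particles have $E>0$ and holes have $E<0$. The tachyon Fock space is $\bigoplus_k\F_k$, where $\F_k$ has $k$ particles and $k$ holes. We write
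\begin{equation}
\psi^\dagger(\chi)=\int dE\,\chi(E)b^\dagger(E),\qquad
\tilde\chi(t)=\int\frac{dE}{\sqrt{2\pi}}\,\e^{-iEt}\chi(E).
\end{equation}
The operator $\hat t$ multiplies $\tilde\chi$ by $t$, and $\chi_\pm=\Pi_\pm\chi$ is the restriction of $\chi$ to $\pm E>0$. The fermion density is
\begin{equation}
\rho(t)=\int\frac{d\omega}{2\pi}\,\e^{-i\omega t}\rho_\omega,\qquad
\rho_\omega=\int dE:\!b^\dagger(E)b(E+\omega)\!:.
\end{equation}

Up to normalization and the origin of time, the outgoing string tachyon at retarded time $u$ is \cite{np,dmw}
\begin{equation}
T(u)=\int dt\,K(u-t)\rho(t),\qquad K(x)=1-J_0(2\e^{\kappa x/2}).
\label{T}
\end{equation}
The kernel contains the full leg factor $\ell$, since for $0<{\rm Im}\,\omega<\kappa$
\begin{equation}
\int dx\,\e^{i\omega x}K(x)=\frac{\ell(\omega)}{i\omega},\qquad
\ell(\omega)=\frac{\Gamma(i\omega/\kappa)}{\Gamma(-i\omega/\kappa)} .
\end{equation}
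The bosonic string ($\alpha'=1$) has $\kappa=1$, and the deformed model has $\kappa=2$. From the integral representation of $J_0$,
\begin{equation}
0\le K\le2,\qquad |K(x)-\e^{\kappa x}|\le\tfrac14\e^{2\kappa x}.
\label{Kbound}
\end{equation}

The diagonal $W_\infty$ charges generate the unitary operators
\begin{equation}
U_\alpha=\exp\Bigl(i\sum_{\rm particles}\alpha(E)-i\sum_{\rm holes}\alpha(E)\Bigr),
\end{equation}
with $\alpha$ a real polynomial. Polchinski's first requirement implies the following condition.
\begin{quote}
{\bf (W)} Scattering commutes with every $U_\alpha$.
\end{quote}
Any real measurable $\alpha$ is almost everywhere a limit of polynomials, and the corresponding $U_\alpha$ converge strongly. So (W) extends to all measurable $\alpha$.

\section{Bulk scattering and power tails: A way out?}

For $u\to-\infty$, perturbation theory gives $T(u)\simeq\e^{\kappa u}V$, where $V$ is built from the incoming field. We take $V$ to be the second quantization of
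\begin{equation}
A=\e^{-\kappa\hat t/2}P(E)\,\e^{-\kappa\hat t/2},\qquad
(A\chi)(E)=P(E+i\kappa/2)\,\chi(E+i\kappa),
\end{equation}
with $P$ a nonzero real polynomial. For the bosonic string,
\begin{equation}
P(E)=\mu-E,\qquad V=\int dt\,\e^{-t}\bigl(\mu\rho-\pi:\!\rho^2\!:\bigr),
\label{bosonic}
\end{equation}
which is proportional to the charge $v_{10}$ of \cite{pol}. Its two terms describe scattering off the tachyon background and $2\to1$ bulk scattering. Loops do not change $P$, because the all-orders reflection factor \cite{mpr}, given by $R^2=\Gamma(\frac12+i\mu-iE)/\Gamma(\frac12-i\mu+iE)$, obeys $R(E+i)=P(E+i/2)R(E)$ for $E<\mu$.

To describe localized pulses, let $\G$ be the Fr\'echet space of entire functions with
\begin{equation}
\|\chi\|_a=\sup_{|{\rm Im}E|\le a}\e^{a|E|}|\chi(E)|<\infty\quad\hbox{for all }a>0 .
\end{equation}
For $\chi\in\G$ the packet $\tilde\chi(t)$ decays faster than any exponential. The operator $A$ preserves $\G$, and a shift of contour gives
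\begin{equation}
\langle\chi|A\chi\rangle=\int dE\,P(E)\,|\chi(E+i\kappa/2)|^2 .
\label{Aform}
\end{equation}
A localized disturbance of the incoming field is an operator $B=\psi^\dagger(\chi)\psi(\eta)$ with $\chi,\eta\in\G$. We use $V$ only through the bounded commutator
\[
[V,B]=\psi^\dagger(A\chi)\psi(\eta)-\psi^\dagger(\chi)\psi(A\eta).
\]

Let $\D$ be the space of states with finitely many pairs whose energy wave functions are bounded and decay faster than any exponential. Matrix elements of $T(u)$ on $\D$ are bounded functions of $u$. For the terms that conserve the number of pairs this follows from (\ref{Kbound}). The terms that create or annihilate a pair have a kernel of modulus $1/(2\pi|E-E'|)$, which is locally integrable on $E\ge0\ge E'$.

A unitary $S$ obeying (W) preserves $\D$, as we shall see in section 4. With $\Tout=S^\dagger TS$, we state Polchinski's second requirement in the quantum theory as follows.
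\begin{quote}
{\bf (C)} There is a $\delta>0$ such that, for each $B$ and each $\Psi\in\D$, some constant $C$ satisfies
\[
\bigl|\langle\Psi'|\,[\Tout(u),B]-\e^{\kappa u}[V,B]\,|\Psi\rangle\bigr|
\le C\,\|\Psi'\|\,\e^{(\kappa+\delta)u}
\]
for all $\Psi'\in\D$ and $u\le0$.
\end{quote}
In words, the early response to a localized disturbance is the bulk response, up to a higher power of the local string coupling. The constant may depend on the pulse in any way.

We shall establish three things.
\begin{enumerate}
\item Power tails do not obstruct a condition of this kind.
\item For the bosonic string, (W) contradicts even the mean-value form of (C), whether or not the closed strings evolve unitarily.
\item For every $P$, the unitary solutions of (W) and (C) can be listed.
\end{enumerate}

We begin with the first point. Let $\chi\in\G$ be even, so that $\|\chi_+\|=\|\chi_-\|$, and put
\begin{equation}
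\Psi_\chi=\psi^\dagger(\chi_+)\psi(\chi_-)|0\rangle\in\F_1 .
\end{equation}
Take $\|\chi_\pm\|=1$ for the moment. The mean incoming density is
\begin{equation}
|\tilde\chi_+(t)|^2-|\tilde\chi_-(t)|^2
={\rm Re}\Bigl[\,\overline{\tilde\chi(t)}\,\bigl(\tilde\chi_+(t)-\tilde\chi_-(t)\bigr)\Bigr].
\end{equation}
Each term on the left has the tail $|\chi(0)|^2/2\pi t^2$, in agreement with \cite{yoneya}. The right side decays faster than any exponential, so the hole cancels the tail of the particle exactly.

The reason is that $\Psi_\chi=(B-1)|0\rangle$ with $B=\psi^\dagger(\chi)\psi(\chi)$, and $(B-1)^2=1$. The state is thus created by a localized unitary operator, as in Knight's notion of localization \cite{knight}. The same identity shows that the mean outgoing field $T_\chi(u)$ in the state $\Psi_\chi$ equals $\langle\Psi_\chi|[\Tout(u),B]|0\rangle$. Dropping the normalization, we obtain a weak consequence of (C).
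\begin{quote}
{\bf (C$_0$)} There is a $\delta>0$ such that, for every even $\chi\in\G$ and $u\to-\infty$,
\[
T_\chi(u)=\e^{\kappa u}V_\chi+O(\e^{(\kappa+\delta)u}),\qquad
V_\chi=\|\chi_+\|^2\,{\rm Re}\langle\chi_+-\chi_-|A\chi\rangle .
\]
\end{quote}

The observation of \cite{yoneya} does apply to amplitudes containing one sign of frequency. We shall use it in the following form.

\medskip\noindent{\bf Lemma.} {\it Let $f(u)$ be a finite linear combination of matrix elements of $T(u)$ on $\D$, and let $r(\omega)$ be the same combination for $\rho_\omega$. Suppose that $f(u)=O(\e^{\epsilon u})$ as $u\to-\infty$ for some $\epsilon>0$, and that $r$ vanishes on an interval. Then $r=0$ almost everywhere.}
\medskip

Indeed, $f$ is bounded, so its Fourier transform is holomorphic for $0<{\rm Im}\,\omega<\epsilon$. Away from $\omega=0$ the boundary value, as a distribution, is $\ell(\omega)r(\omega)/i\omega$. A holomorphic function whose boundary value vanishes on an interval is zero. Since $|\ell|=1$ on the real axis, $r=0$.

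\section{Positivity and pulses above the barrier}

We now take $\kappa=1$ and $P=\mu-E$, and allow energy and information to be lost to other sectors. Scattering is then a positive, trace-preserving linear map $\Phi$ on density matrices. The final state may have any fermion number. Condition (W) reads
\[
\Phi(U_\alpha\varrho\,U_\alpha^\dagger)=U_\alpha\Phi(\varrho)U_\alpha^\dagger .
\]
It holds whenever the charges of the complete theory are additive and conserved and the other sectors start in an invariant state.

So that $T_\chi$ is defined, we assume that one incoming pair yields on average at most $N$ outgoing particles and holes, for some finite $N$. The type I and type II models have $N=2$.

\medskip\noindent{\bf Theorem 1.} {\it For the bosonic bulk charge (\ref{bosonic}), no such $\Phi$ satisfies both (W) and (C$_0$).}
\medskip

The proof combines Polchinski's sign argument with a device from integrable scattering \cite{parke}, where conserved charges displace wave packets relative to one another.

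We first derive an inequality from (W). A density matrix on $\F_1$ is invariant under $U_\alpha$ when $\alpha$ is any multiple of the step function $\theta(E)$. The outgoing state therefore commutes with the number of particles, and the pair terms in $\rho$ have zero mean. Hence
\[
\langle\rho(t)\rangle=n_p(t)-n_h(t),\qquad n_p,n_h\ge0,\qquad\int dt\,(n_p+n_h)\le N .
\]
Using $\int_0^\infty ds\,\e^{-s}J_0(2\sqrt{xs})=\e^{-x}$, we average the tachyon field into a macroscopic loop:
\begin{equation}
L(u)\equiv\int_0^\infty ds\,\e^{-s}\langle T(u+\ln s)\rangle
=\int dt\,\bigl(1-\exp(-\e^{u-t})\bigr)(n_p-n_h).
\label{loop}
\end{equation}
Thus $L=L_p-L_h$, where both terms are non-decreasing in $u$, and $|L|\le N$.

Now act on the incoming state with $U_\alpha$ for $\alpha=-|E|$. This advances all particles by one unit of time and delays all holes by one unit. By (W) the same happens to the outgoing state, whose loop becomes $L'(u)=L_p(u+1)-L_h(u-1)$. Therefore
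\begin{equation}
L'(u+1)-L(u)=L_p(u+2)-L_p(u)\ge0 .
\label{mono}
\end{equation}

This displacement spoils the cancellation of tails, but only slightly if the particle and the hole are far from the Fermi level. For $n=0,1$ and large $E_*$, let
\begin{equation}
g_n(E)=\pi^{-1/4}\e^{-inE}\e^{-(E-E_*)^2/2},\quad
\check g_n(E)=g_n(-E),\quad \chi_n=g_n+\check g_n ,
\end{equation}
and put $\varepsilon=\e^{-E_*^2/2}$. Since $\|\Pi_-g_n\|\le\varepsilon$, we have $\Pi_+\chi_n=g_n+O(\varepsilon)$ and $\Pi_-\chi_n=\check g_n+O(\varepsilon)$ in norm. It follows that
\[
\|\Psi_{\chi_n}\|=1+O(\varepsilon),\qquad
\|\Psi_{\chi_1}-U_{-|E|}\Psi_{\chi_0}\|=O(\varepsilon).
\]
The loop is linear in the incoming density matrix and bounded by $N$ times its trace norm. So the loops $L_n$ of the two localized states $\Psi_{\chi_n}$ obey
\begin{equation}
L_1(u+1)-L_0(u)\ge-cN\,\e^{-E_*^2/2}\qquad\hbox{for all }u,
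\label{ineq}
\end{equation}
with $c$ a numerical constant. The right side bounds the entire effect of the power tails.

Next we compute the bulk prediction for the same difference. From (\ref{Aform}),
\[
\langle g_n|Ag_n\rangle=\e^{1/4+n}(\mu-E_*),\qquad
\langle\check g_n|A\check g_n\rangle=\e^{1/4-n}(\mu+E_*).
\]
The cross terms drop out of ${\rm Re}\langle g_n-\check g_n|A\chi_n\rangle$ because $A$ is symmetric. Also $\|A\chi_n\|=O(E_*)$ at fixed $\mu$. Hence $V_{\chi_n}$ is the difference of the two expressions above, up to $O(E_*\varepsilon)$, and
\begin{equation}
\e V_{\chi_1}-V_{\chi_0}=-\e^{1/4}(\e^2-1)(E_*-\mu)+O(E_*\varepsilon).
\label{bulkdiff}
\end{equation}
The bulk prediction is $\e^u$ times this quantity, and it is negative above the barrier.

It remains to control the error in (C$_0$), for which no uniformity in $\chi$ was assumed. The functions
\[
q_u(\chi)=\e^{-(1+\delta)u}\bigl(T_\chi(u)-\e^uV_\chi\bigr)
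\]
are continuous homogeneous quartic polynomials on the even part of $\G$, viewed as a real vector space. For each $\chi$ they are bounded in $u$: for $u\le0$ by (C$_0$), and for $u\ge0$ because $T_\chi$ is bounded. By Baire's theorem they are uniformly bounded near some point $\chi_*$. The identity
\[
24\,q_u(\chi)=\sum_{l=0}^4(-1)^l\binom4l\,q_u(\chi_*+l\chi)
\]
and homogeneity then give $|q_u(\chi)|\le C\|\chi\|_a^4$, with $C$ and $a$ independent of $u$ and $\chi$.

Since $\|\chi_n\|_a=O(\e^{aE_*})$, the average (\ref{loop}) yields
\[
L_1(u+1)-L_0(u)=\e^u(\e V_{\chi_1}-V_{\chi_0})+O(\e^{4aE_*}\e^{(1+\delta)u}).
\]
Set $\e^u=\varepsilon$, compare with (\ref{ineq}), and divide by $\varepsilon$. The result is
\begin{equation}
\e^{1/4}(\e^2-1)(E_*-\mu)\le cN+O(E_*\varepsilon)+O(\e^{4aE_*-\delta E_*^2/2}),
\end{equation}
which is false for large $E_*$. This proves Theorem 1.

The conflict appears at $u=-E_*^2/2$, where the bulk expansion parameter $E_*\e^u$ is extremely small. Interactions among the fermions cannot remove it. Nor can a nonlinear map between matrix and string states that respects (W), because $\Phi$ was defined directly on string states.

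In the completion of \cite{bry} the sea leaks steadily, so the final state lies outside the Fock space. Once the stationary flux is subtracted, however, its mean outgoing density is that of the type II model. It therefore violates (C$_0$) as well.

\section{Free fermions from causality}

We return to general $\kappa$ and $P$. For a function $R(E)=\e^{i\alpha(E)}$, let $S_R=U_\alpha$. This is the $S$-matrix of free fermions with reflection factor $R$. A constant phase in $R$ does not affect it on the tachyon Fock space.

\medskip\noindent{\bf Theorem 2.} {\it A unitary $S$ on the tachyon Fock space satisfying (W) and (C) exists if and only if $P\ge0$ on the real line. In that case write
\[
P(E)=p_0\prod_{j=1}^d\bigl((E-a_j)^2+q_j^2\bigr),\qquad p_0>0,\quad a_j,q_j\ \hbox{real}.
\]
Up to an overall phase, the solutions are exactly the operators $S_R$ with
\begin{equation}
R(E)=(p_0\kappa^{2d})^{-iE/\kappa}\prod_{j=1}^d
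\frac{\Gamma\bigl(\frac12+\frac{q_j-i(E-a_j)}{\kappa}\bigr)}
{\Gamma\bigl(\frac12+\frac{q_j+i(E-a_j)}{\kappa}\bigr)},
\label{R}
\end{equation}
where the sign of each $q_j$ is free subject to $q_j>-\kappa/2$.}
\medskip

No analyticity or growth condition on the amplitudes is assumed. We first verify the solutions and then prove in four steps that there are no others.

\medskip\noindent{\it (a) The listed operators are causal.}
The function (\ref{R}) is unimodular on the real axis and holomorphic in the closed upper half plane. There it grows at most polynomially in horizontal strips. It satisfies
\begin{equation}
R(E+i\kappa)=P(E+i\kappa/2)R(E),
\label{diff}
\end{equation}
a relation of the kind familiar from the string equations of the free-fermion models \cite{kostov}. Shifting the contour in the Fourier integral gives
\begin{equation}
\e^{-\kappa\hat t}R\chi=RA\chi\qquad(\chi\in\G).
\label{inter}
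\end{equation}
For any unimodular $R$, define $Y_u=\bar R\,K(u-\hat t)R-\e^{\kappa u}A$. When $S=S_R$,
\begin{equation}
[\Tout(u),B]-\e^{\kappa u}[V,B]
=\psi^\dagger(Y_u\chi)\psi(\eta)-\psi^\dagger(\chi)\psi(Y_u\eta).
\label{Y}
\end{equation}
By (\ref{Kbound}) and (\ref{inter}), $\|Y_u\chi\|\le\frac14\e^{2\kappa u}\|A^2\chi\|$. So (C) holds with $\delta=\kappa$, even in operator norm. In these theories the bulk term is cleanly separated in every state.

\medskip\noindent{\it (b) A single pair scatters freely.}
Let $S$ be any solution. The $U_\alpha$ are multiplication operators on the space of energy configurations, and countably many of them separate its points. They therefore generate a maximal abelian algebra. By (W), $S$ multiplies each configuration by a phase. We set $S|0\rangle=|0\rangle$ and denote the phase on $\F_1$ by $\sigma(E,E')$, with $E>0>E'$.

Let $|F\rangle=\int F(E,E')b^\dagger(E)b(E')|0\rangle$ be a state in $\F_1\cap\D$. The anticommutation relations give
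\begin{align}
r[F,\eta](\omega)&\equiv\langle F|[S^\dagger\rho_\omega S,B]|0\rangle\nonumber\\
&=\int_{E>0>E'}\!\!dE\,dE'\,\bar F\,
\bigl\{\chi(E+\omega)\bar\eta(E')\,m_1-\chi(E)\bar\eta(E'-\omega)\,m_2\bigr\},
\end{align}
where
\begin{align*}
m_1&=\begin{cases}\bar\sigma(E,E')\,\sigma(E+\omega,E'),&E+\omega>0,\\
\bar\sigma(E,E+\omega),&E+\omega<0,\end{cases}\\
m_2&=\begin{cases}\bar\sigma(E,E')\,\sigma(E,E'-\omega),&E'-\omega<0,\\
\bar\sigma(E'-\omega,E'),&E'-\omega>0.\end{cases}
\end{align*}
The upper lines come from the ordering in which $B$ acts first. In the lower lines $\rho_\omega$ creates the pair.

Compare multiplying $F$ by $E'$ with multiplying $\eta$ by its argument. The $m_1$ term is the same in both cases, so
\begin{equation}
r[E'F,\eta]-r[F,E\eta]
=-\omega\int dE\,dE'\,\bar F\,\chi(E)\,\bar\eta(E'-\omega)\,m_2 .
\label{sep}
\end{equation}
By (C) this combination satisfies the decay hypothesis of the Lemma.

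Take $\chi$ and $\eta$ Gaussian. Choose $\bar F\chi=f_1(E)f_2(E')$, with $f_1,f_2$ bounded and compactly supported and $\int f_1=0$. When $\omega$ lies below the support of $f_2$, the factor $m_2$ does not depend on $E$, and (\ref{sep}) vanishes. By the Lemma it vanishes for almost all $\omega$. Letting $f_1,f_2$ run through countable dense families, we find that $\bar\sigma(E,E')\sigma(E,E'')$ is independent of $E$ for almost all $E',E''<0$. Hence
\begin{equation}
\sigma(E,E')=R(E)\bar R(E')
\end{equation}
for some measurable unimodular $R$ on the real line.

\medskip\noindent{\it (c) The polynomial is non-negative.}
The matrix element in (b) involves $S$ only on $\F_0\oplus\F_1$, where $S=S_R$. We may therefore evaluate it with (\ref{Y}). Write $\approx$ for equality up to $O(\e^{(\kappa+\delta)u})$ in norm. Condition (C) with $\Psi=|0\rangle$ says that, in Hilbert--Schmidt norm,
\begin{equation}
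|\Pi_+Y_u\chi\rangle\langle\eta_-|\approx|\chi_+\rangle\langle\Pi_-Y_u\eta| .
\end{equation}
Fix $\eta^0\in\G$ with $\|\eta^0_-\|=1$, and put $\gamma(u)=\langle Y_u\eta^0|\eta^0_-\rangle$. Taking $\eta=\eta^0$ gives $\Pi_+Y_u\chi\approx\gamma\chi_+$ for every $\chi$. Substituting this back gives $\Pi_-Y_u\eta\approx\bar\gamma\eta_-$ for every $\eta$.

Multiplication by $\e^{iE}$ preserves $\G$, and $\e^{-iE}Y_u\e^{iE}=Y_{u-1}$. It follows that $\gamma(u)\approx\gamma(u-1)$. Moreover $\gamma(u)\to0$ as $u\to-\infty$, because $K(u-\hat t)\to0$ strongly. Summing the differences gives $\gamma\approx0$, and so $Y_u\chi\approx0$.

Thus $\e^{-\kappa u}K(u-\hat t)R\chi$ converges in norm to $RA\chi$. As a function of $t$ it converges pointwise to $\e^{-\kappa\hat t}R\chi$. This proves (\ref{inter}) for our $R$. In particular,
\[
\langle\chi|A\chi\rangle=\langle R\chi|\e^{-\kappa\hat t}R\chi\rangle\ge0 .
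\]
Inserting narrow Gaussians in (\ref{Aform}) shows that $P\ge0$.

\medskip\noindent{\it (d) The reflection factor is (\ref{R}).}
Iterating (\ref{inter}) shows that $\e^{-n\kappa\hat t}R\chi$ is square integrable for all $n\ge0$. So $R\chi$ extends holomorphically to ${\rm Im}\,z>0$ and is bounded for $\kappa\le{\rm Im}\,z\le2\kappa$. Taking $\chi=\e^{-z^2}$, we see that $R$ extends too, with $|R(z)|\le C\e^{({\rm Re}\,z)^2}$ in that strip. Equation (\ref{inter}) becomes (\ref{diff}), which continues $R$ meromorphically to the whole plane.

Let $R_*$ be (\ref{R}) with all $q_j\ge0$, and put $Z=R/R_*$. This function has period $i\kappa$ and is unimodular on the real axis. Therefore
\[
Z(z)\,\overline{Z(\bar z+i\kappa)}=1 .
\]
In the strip $0\le{\rm Im}\,z<\kappa$, its poles can lie only at the zeros $a_j+i(\kappa/2+q_j)$ of $R_*$, with $q_j<\kappa/2$, and have at most their multiplicity. By the last identity, its zeros in this strip are the mirror images $a_j+i(\kappa/2-q_j)$ of its poles, with the same orders. For $q_j=0$ the two points coincide, so there is neither a pole nor a zero.

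For $0<q_j<\kappa/2$, reversing the sign of $q_j$ moves one zero of $R_*$ from the first point to the second. With a suitable choice of signs, $Z$ is therefore entire and has no zeros. By Stirling's formula, the bound on $R$ and periodicity, it has order at most two. Hadamard's theorem makes it the exponential of a quadratic polynomial. Periodicity leaves only $Z=Z_0\e^{2\pi nz/\kappa}$ with integer $n$, and unimodularity forces $n=0$.

\medskip\noindent{\it (e) Any number of pairs scatter freely.}
By (a) and (d), $S_R$ itself satisfies (C). Write $S=S_R\Delta$ and $T_R=S_R^\dagger TS_R$. Suppose that the phase $\Delta$ equals one on $\F_0,\dots,\F_k$, as it does for $k=1$. For $\Psi,\Psi'\in\F_k\cap\D$,
\begin{equation}
\langle\Psi'|[\Tout-T_R,B]|\Psi\rangle
=\langle\Psi'|T_R(\Delta-1)B|\Psi\rangle
-\langle\Psi'|B(\Delta^\dagger-1)T_R|\Psi\rangle .
\label{ind}
\end{equation}
Only intermediate states in $\F_{k+1}$ contribute. The left side decays exponentially as $u\to-\infty$.

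Choose disjoint compact intervals $I_0,\dots,I_k$ of positive energies and $I'_0,\dots,I'_k$ of negative energies. Let $\Psi$ have one quantum in each interval except $I_0,I_0'$, and let $\Psi'$ have one in each except $I_1,I_1'$. In the first term of (\ref{ind}), $T_R$ must annihilate the pair in $I_1\times I_1'$. In the second it must create the pair in $I_0\times I_0'$.

The two terms thus contain frequencies of opposite signs, bounded away from zero. By the Lemma each vanishes separately. Integrating $r(\omega)$ for the first term over $\omega$, we find
\[
\int\overline{\Psi'(E_0,E_0',X)}\,\chi(E_0)\bar\eta(E_0')\,R(E_1)\bar R(E_1')\,
(\Delta-1)\,\Psi(E_1,E_1',X)=0 ,
\]
where $X$ denotes the remaining energies and the integral is over all of the energies.

With $\chi,\eta$ Gaussian and $\Psi,\Psi'$ arbitrary, the functions multiplying $\Delta-1$ span a dense subspace of $L^2$ on the product of the intervals. So $\Delta=1$ there. Countably many such products cover almost all configurations of $\F_{k+1}$. Induction gives $S=S_R$ and completes the proof.

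\section{Deformed matrix model, type 0A strings and open questions}

The deformed model has the one-fermion potential $\frac12(-\lambda^2+m/\lambda^2)$. Up to conventions, its known reflection factor \cite{dkr,dewolfe} is (\ref{R}) with $\kappa=2$, $d=1$, $a_1=\mu$ and $q_1=\sqrt{m+1/4}$. Its bulk charge is therefore given by
\begin{equation}
P(E)=(E-\mu)^2+m+\tfrac14 .
\end{equation}
Theorem 2 allows the logic to be reversed. Suppose that only this bulk charge is given, with no potential and no fermion dynamics. The number of unitary $S$-matrices obeying (W) and (C) is then
\begin{equation}
\begin{cases}
0,& m<-\frac14,\\
2,& -\frac14<m<\frac34,\\
1,& m=-\frac14\ \hbox{or}\ m\ge\frac34 .
\end{cases}
\end{equation}
The first threshold is the one for falling to the center of an inverse-square potential. The two solutions in the middle range correspond to its two scale-invariant boundary conditions. Here both features follow from space-time conditions alone.

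The near uniqueness noted in \cite{yoneya} for potentials thus holds among all $S$-matrices. For type 0A strings $q_1$ is an integer, and no non-perturbative ambiguity remains.

At $\mu=0$ every solution has $R(-E)=\bar R(E)$. It therefore commutes with the exchange of particles and holes, which reverses the sign of $\rho$. The known vanishing of odd-point amplitudes \cite{jy,dkr} is thus forced by the bulk charge. Since (a) separates the bulk term exactly, power tails cannot reconcile this vanishing with the $2\to1$ bulk amplitude of the bosonic string. This supports the objection of \cite{np} to interpreting the model as a bosonic black hole.

Conditions (W) and (C) are physical hypotheses, which we have not derived from a microscopic definition of string theory. In (W) the charges act on the asymptotic tachyons as they do in perturbation theory. The proposal of \cite{dmw}, where the tachyon is a combination of two Fermi seas, is not of this form and is not covered. Theorem 2 concerns a single massless field, so the corresponding classification for type 0B strings remains open.

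To conclude, the two requirements of \cite{pol}, in the form stated here, are incompatible for the bosonic string, and any non-perturbative definition of it must give up one of them. For the type 0A string the same requirements, together with unitarity, determine the entire $S$-matrix from the residue at a single leg pole.

\end{document}
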